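\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\mdim}{mdim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\begin{document}
\title[Uniformly positive mean dimension of products]{Uniformly positive mean dimension of products:\\ Powers and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B02; 37B40; 54F45; 55P60.}
\keywords{Mean dimension; Product system; Minimal system; Localization.}

\begin{abstract}
A dynamical system has uniformly positive mean dimension (UPMD) if every cover by two non-dense open sets has positive mean dimension. This notion, due to Garc\'ia-Ramos and Gutman and independently to Barak, is modelled on Blanchard's uniformly positive entropy. In 1997 Glasner proved that uniformly positive entropy passes to products. We settle the corresponding problem for mean dimension. Every power of a UPMD system is UPMD, but the product of two UPMD systems need not be, even if both are minimal. More precisely, to each nonempty finite set $\Pi$ of primes we attach a minimal system $X_\Pi$, in such a way that $X_{\Pi_1}\times\dots\times X_{\Pi_k}$ is UPMD exactly when $\Pi_1,\dots,\Pi_k$ have a prime in common. The weaker property of completely positive mean dimension does pass to products.
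\end{abstract}
\maketitle

\section{Main result}

Mean dimension was introduced by Gromov and related to entropy by Lindenstrauss and Weiss \cite{LW}. Its local theory, which looks at one open cover at a time, was begun by Garc\'ia-Ramos and Gutman \cite{GG} and by Barak and Lindenstrauss \cite{BL}. This paper determines how the two basic positivity properties of that theory behave under \textit{products}. The theorem is stated below. Section 2 gathers definitions and tools, and Section 3 contains the proof.

\medskip

By a \textit{system} we mean a compact metrizable space with a homeomorphism, always denoted by $T$. Products carry the diagonal action. An open cover $\{U,V\}$ is \textit{standard} if neither $U$ nor $V$ is dense. A system has \textit{uniformly positive mean dimension} (UPMD) if all its standard covers have positive mean dimension. It has \textit{completely positive mean dimension} (CPMD) if all its nontrivial factors have positive mean dimension. The first property implies the second. With entropy in place of mean dimension one obtains Blanchard's properties UPE and CPE \cite{Bla}.

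\medskip

A cornerstone of local entropy theory is Glasner's theorem \cite{Gla} that a product of UPE systems is UPE. To our knowledge its counterpart has remained open:
\begin{itemize}
\item Is the product of two UPMD systems UPMD? Is the product of two CPMD systems CPMD?
\end{itemize}
We answer both questions.

\medskip

Earlier work points in both directions. Barak and Lindenstrauss \cite{BL} showed that UPMD and UPE are equivalent for hub-and-spoke systems, and Jin and Qiao \cite{JQ} proved that $\mdim(X^k)=k\cdot\mdim(X)$. On the other hand Tsukamoto \cite{Tsu} found full shifts with $\mdim(X\times Y)<\mdim(X)+\mdim(Y)$. That inequality does not decide the question: a product of full shifts over Peano continua is again such a full shift, and so it is UPMD. A counterexample needs a standard cover of the product which loses \textit{all} of its mean dimension.

\begin{theorem}[Main theorem]\label{main}\
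\begin{enumerate}[\rm(1)]
\item If $X$ is UPMD, then $X^k$ is UPMD for every $k\ge1$.
\item There are minimal systems $X_\Pi$, indexed by the nonempty finite sets $\Pi$ of primes, such that for all $k\ge1$ and all $\Pi_1,\dots,\Pi_k$
$$X_{\Pi_1}\times\dots\times X_{\Pi_k}\text{ is UPMD}\quad\iff\quad\Pi_1\cap\dots\cap\Pi_k\ne\emptyset.$$
In particular $X_{\{2\}}$ and $X_{\{3\}}$ are UPMD, and their product is not.
\item If $X$ and $Y$ are CPMD, then $X\times Y$ is CPMD.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem gives all the rules that govern finite products. Let $X_1,\dots,X_r$ be UPMD. Since UPMD passes to factors, the sets $\tau\subset\{1,\dots,r\}$ for which $\prod_{i\in\tau}X_i$ is UPMD form a simplicial complex. By (1), repeating factors makes no difference. By (2), every simplicial complex with vertices $1,\dots,r$ occurs: assign distinct primes to its faces, and let $\Pi_i$ consist of the primes of the faces containing $i$.
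\end{remark}

\begin{remark}
When the intersection in (2) is empty, we find a standard cover whose iterated joins have refinements of \textit{bounded} order. Yet the product is CPMD by (3), and it is UPE by Lemma \ref{entropy} and Glasner's theorem. Thus CPMD and UPE together do not imply UPMD. The CPMD systems without UPMD given in \cite{GG,BL} are hub-and-spoke systems, and they are not UPE.
\end{remark}

\begin{remark}
Part (3) comes from a more general fact (Lemma \ref{split}). If $X$ and $Y$ have invariant measures of full support, then the universal zero mean dimension factor \cite{Lin99} of $X\times Y$ is the product of those of $X$ and $Y$.
\end{remark}

Most of the work is in part (2). Its key ingredient is a lemma on cubes whose faces have been localized away from a set of primes. Playing two primes against each other goes back to Pontryagin \cite{Pon}, and it underlies Tsukamoto's example. Modifying a polyhedron face by face is familiar from Edwards--Walsh complexes \cite{Wal}. A minimal CPMD system was first constructed by Lindenstrauss \cite{Lin95}.

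\section{A brief review of covers and localization}

Intervals of indices are intervals in $\Z$. For a finite set $S$ we write $Q^S=[-1,1]^S$.

\subsection{Mean dimension}
For a finite open cover $\alpha$, let $\D(\alpha)$ be the least $r$ such that some finite open refinement of $\alpha$ has multiplicity at most $r+1$. Then $\D(\alpha\vee\beta)\le\D(\alpha)+\D(\beta)$ by \cite{LW}. One sets
$$\mdim(\alpha)=\lim_{N\to\infty}\frac1N\,\D\Big(\bigvee_{s=0}^{N-1}T^{-s}\alpha\Big),\qquad\mdim(X)=\sup_\alpha\mdim(\alpha).$$

A \textbf{pair} $A=(A^-,A^+)$ in $X$ consists of two disjoint closed sets. It defines the cover $\alpha_A=\{X\setminus A^-,X\setminus A^+\}$. For finite $S\subset\Z$ put
$$\D(A,S)=\D\Big(\bigvee_{s\in S}T^{-s}\alpha_A\Big),\qquad\mdim(A)=\mdim(\alpha_A).$$
So $X$ is UPMD if and only if $\mdim(A)>0$ whenever $A^-$ and $A^+$ have nonempty interior. The number $\D(A,S)$ is monotone and subadditive in $S$, and it is at most $|S|$. For a continuous equivariant map $\varphi$,
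\begin{equation}\label{mono}
\varphi(A^\pm)\subset B^\pm\quad\Longrightarrow\quad\D(A,S)\le\D(B,S).
\end{equation}
In particular UPMD passes to factors.

A continuous map $f:X\to Q^S$ is \textbf{admissible} for $(A,S)$ if $f_s=\pm1$ on $T^{-s}A^\pm$ for every $s\in S$.

\begin{lemma}\label{adm}
We have $\D(A,S)\le r$ if and only if some admissible map takes its values in a finite union of convex polytopes of dimension at most $r$.
\end{lemma}
\begin{proof}
Let $\beta$ be a finite open refinement of $\bigvee_{s\in S}T^{-s}\alpha_A$. For $B\in\beta$ choose $a_B\in\{-1,1\}^S$ such that $B$ misses $T^{-s}A^-$ if $a_B(s)=1$, and misses $T^{-s}A^+$ if $a_B(s)=-1$. If $(\phi_B)$ is a partition of unity subordinate to $\beta$, then
\begin{equation}\label{pou}
f=\sum_{B\in\beta}\phi_B\,a_B
\end{equation}
is admissible. When $\beta$ has multiplicity at most $r+1$, every value of $f$ is a convex combination of at most $r+1$ vertices.

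Conversely, the open sets $\{y:a_sy_s>-1\text{ for all }s\}$, where $a\in\{-1,1\}^S$, cover $Q^S$. An admissible map pulls this cover back to a refinement of the join. On a compact set of dimension at most $r$, the cover has a refinement of multiplicity at most $r+1$.
\end{proof}

\subsection{Entropy}
We use two theorems of Blanchard \cite{Bla}: a UPE system is weakly mixing, and a CPE system has an invariant probability measure of full support. Since finite entropy forces zero mean dimension \cite{LW}, CPMD implies CPE.

Barak \cite{Bar} has bounded the mean dimension of an open cover in terms of entropy. We need only the following qualitative statement of this kind, and we include a short proof for completeness.

\begin{lemma}\label{entropy}
If $\alpha_A$ has zero entropy, then $\mdim(A)=0$. Hence UPMD implies UPE.
\end{lemma}
\begin{proof}
Fix $0<\epsilon<1$. Define $\eta$ by $\eta^\epsilon=1/4$, and fix an integer $k\ge1/(\epsilon\eta^2)$. Apply \eqref{pou} with $S=[0,N)$ to a smallest subcover of the join. We get an admissible $f$ with values in the convex hull $H$ of $M=e^{o(N)}$ vertices.

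We now use Maurey's sampling argument. Given $y\in H$, draw $k$ of these vertices independently, from a distribution with mean $y$. Their average $b$ has expected squared distance at most $N/k$ from $y$. So one of at most $M^k$ possible averages $b$ satisfies $|y_s-b_s|\le\eta$ for all but at most $\epsilon N$ indices $s$.

Let $c$ be uniformly distributed in the open cube. For fixed $b$, the probability that $|c_s-b_s|\le\eta$ for at least $\epsilon N$ indices is at most $2^N\eta^{\epsilon N}=2^{-N}$. For large $N$ we have $M^k<2^N$. Hence there is $c$ such that every $y\in H$ has $y_s=c_s$ for fewer than $2\epsilon N$ indices. By compactness there is a small $\delta>0$ such that every $y\in H$ has $|y_s-c_s|\le\delta$ for fewer than $2\epsilon N$ indices.

Compose $f_s$ with a continuous self-map of $[-1,1]$ equal to $-1$ on $[-1,c_s-\delta]$ and to $1$ on $[c_s+\delta,1]$. The result is admissible and takes values in faces of dimension less than $2\epsilon N$. Thus $\mdim(A)\le2\epsilon$.
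\end{proof}

\subsection{Essential complexes}
A \textbf{framed complex} over a finite set $I$ is a finite CW complex $E$ with disjoint nonempty subcomplexes $E_i^-,E_i^+$ for each $i\in I$. Let $\partial E$ be the union of all the $E_i^\pm$. Fix a compatible metric $d$ and define $\pi:E\to Q^I$ by
$$\pi_i(e)=\frac{d(e,E_i^-)-d(e,E_i^+)}{d(e,E_i^-)+d(e,E_i^+)}.$$
Thus $\pi_i(e)=\pm1$ exactly when $e\in E_i^\pm$. For a prime $p$, we call $E$ \textbf{$p$-essential} if
$$\pi_*:H_{|I|}(E,\partial E;\F_p)\to H_{|I|}(Q^I,\partial Q^I;\F_p)$$
is nonzero. A cube, framed by its facets, is $p$-essential for all $p$. The next lemma is a form of the Poincar\'e--Miranda theorem.

\begin{lemma}\label{miranda}
Let $E_\lambda$ be finitely many framed complexes over sets $I_\lambda$, all $p$-essential for the same $p$. Let $h_{\lambda,i}$, $i\in I_\lambda$, be continuous real functions on $\prod_\lambda E_\lambda$ such that $\pm h_{\lambda,i}(e)\ge0$ whenever $e_\lambda\in(E_\lambda)_i^\pm$. Then these functions have a common zero.
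\end{lemma}
\begin{proof}
Put $n=\sum|I_\lambda|$ and $(E,\partial E)=\prod(E_\lambda,\partial E_\lambda)$. By the K\"unneth theorem over $\F_p$, the product map $\pi:(E,\partial E)\to(\mathbb R^n,\mathbb R^n\setminus\{0\})$ is nonzero on $H_n(\,\cdot\,;\F_p)$. If $h=(h_{\lambda,i})$ has no zero, then $(1-t)h+t\pi$ has no zero on $\partial E$ for $0\le t\le1$. So $\pi$ is homotopic, as a map of pairs, to a map into $\mathbb R^n\setminus\{0\}$. This is a contradiction.
\end{proof}

In particular the map $\pi$ of a $p$-essential complex is onto.

\subsection{Localization}
Let $\Pi$ be a finite set of primes. We write $\Z[1/\Pi]$ for the ring obtained by inverting them. An abelian group is \textbf{$\Pi$-torsion} if its tensor product with $\Z[1/\Pi]$ vanishes. The following is the existence theorem for localizations \cite[Chapter II]{HMR}.

\begin{lemma}\label{loc}
Every simply connected CW complex $B$ is a subcomplex of a simply connected CW complex $B[1/\Pi]$ such that the groups $H_*(B[1/\Pi],B;\Z)$ are $\Pi$-torsion, and the homotopy groups and reduced homology groups of $B[1/\Pi]$ are $\Z[1/\Pi]$-modules.
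\end{lemma}

For $\Pi=\emptyset$ we take $B[1/\Pi]=B$.

\section{Proof of the main theorem}

\subsection{Powers}
We prove Theorem \ref{main}(1) by means of maps of the form $x\mapsto(x,T^nx)$, which are used in \cite{JQ} for the formula $\mdim(X^2)=2\mdim(X)$.

Let $X$ be UPMD, and let $B$ be a pair in $X^k$ such that $B^\pm$ contains a nonempty open box $U_1^\pm\times\dots\times U_k^\pm$. By Lemma \ref{entropy} and Blanchard's theorem, $X\times X$ is transitive. So we may choose $n_1,\dots,n_k$, one after another, such that both sets $\bigcap_iT^{-n_i}U_i^\pm$ are nonempty. The map
$$\varphi:X\to X^k,\qquad\varphi(x)=(T^{n_1}x,\dots,T^{n_k}x)$$
is equivariant, and the sets $A^\pm=\varphi^{-1}(B^\pm)$ have nonempty interior. By \eqref{mono}, $\mdim(B)\ge\mdim(A)>0$.\qed

\subsection{Localized cubes}
Let $\Pi$ be a finite set of primes and $r\ge2$. For each nonempty face $F$ of $Q^I$ we define a simply connected CW complex $M_F$, by induction on $\dim F$. Write $M_{\partial F}=\bigcup_{G\subsetneq F}M_G$ and put
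$$M_F=\begin{cases}F,&\text{if }\dim F\le r,\\ M_{\partial F}[1/\Pi],&\text{if }\dim F>r.\end{cases}$$
The cells added for different faces are distinct, so $M_F\cap M_G=M_{F\cap G}$, where $M_\emptyset=\emptyset$. In the second case $M_{\partial F}$ is simply connected by van Kampen's theorem. Indeed, it arises from the simply connected $r$-skeleton of $F$ by attaching simply connected complexes $M_G$ along connected subcomplexes $M_{\partial G}$.

We call $M=M_{Q^I}$ a \textbf{$(\Pi,r)$-cube} over $I$. We write $M_i^\pm$ for $M_F$ when $F$ is the facet $\{y_i=\pm1\}$. An $(\emptyset,r)$-cube is just the $r$-skeleton of $Q^I$.

\begin{lemma}\label{ess}
Let $\Pi\ne\emptyset$. A $(\Pi,2)$-cube $M$ over $I$ has a finite subcomplex $E$ which contains all vertices of $Q^I$ and which, framed by $E_i^\pm=E\cap M_i^\pm$, is $p$-essential for every $p\in\Pi$.
\end{lemma}
\begin{proof}
Since faces are convex, there is a map $q:M\to Q^I$ with $q(M_F)\subset F$ for all $F$. Let $p\in\Pi$. Each $M_F$ is $\F_p$-acyclic. By the Mayer--Vietoris sequence and induction on the number of faces, $q:\bigcup_{F\subset L}M_F\to L$ is an $\F_p$-homology isomorphism for every subcomplex $L$ of $Q^I$. So $H_{|I|}(M,M_{\partial Q^I};\F_p)$ has a class with nonzero image under $q_*$.

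Let $E$ be a finite subcomplex that contains the vertices and carries such a class for each $p\in\Pi$. On $E$ the maps $q$ and $\pi$ are linearly homotopic as maps of pairs.
\end{proof}

We denote such a framed complex by $E(\Pi,I)$.

\begin{lemma}[Key lemma]\label{key}
Let $M$ be a $(\Pi,r)$-cube over $I$ and $M'$ a $(\Pi',r')$-cube over $I'$. Let $M''$ be a $(\Pi\cap\Pi',r+r'+1)$-cube over a set $J\subset I\cap I'$. Then there is a continuous map $\mu$ from the CW complex $M\times M'$ to $M''$ with
$$\mu\big(M_i^\pm\times(M')_i^\pm\big)\subset(M'')_i^\pm\qquad\text{for all }i\in J.$$
\end{lemma}
\begin{proof}
For faces $F$ of $Q^I$ and $F'$ of $Q^{I'}$, let $F\vee F'$ be the smallest face of $Q^J$ containing the projections of both. A map from a subcomplex of $M\times M'$ to $M''$ is \textit{carried} if it sends the points of $M_F\times M'_{F'}$ in its domain into $M''_{F\vee F'}$, for all $F,F'$. It suffices to find a carried map on $M\times M'$.

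Let $\Sigma\subset M$ be the $r$-skeleton of $Q^I$, and $\Sigma'\subset M'$ the $r'$-skeleton of $Q^{I'}$. Projecting the factor $\Sigma$, respectively $\Sigma'$, to $Q^J$ gives carried maps
$$a:\Sigma\times M'\to M'',\qquad b:M\times\Sigma'\to M''.$$
On $\Sigma\times\Sigma'$ they are homotopic through carried maps. The homotopy is built cell by cell: $F\times F'\times[0,1]$ has dimension at most $r+r'+1$, while the $(r+r'+1)$-skeleton of $F\vee F'$ is $(r+r')$-connected and lies in $M''_{F\vee F'}$.

Extend this homotopy, starting at $b$, over $M\times\Sigma'$. We do so one cell at a time, by retracting the cylinder over the cell onto its bottom and sides, so the maps stay carried. The final map agrees with $a$ on $\Sigma\times\Sigma'$. We thus have a carried map $\mu$ on
$$(\Sigma\times M')\cup(M\times\Sigma').$$

It remains to treat the pairs $(F,F')$ with $\dim F>r$ and $\dim F'>r'$. We take them in order of increasing $\dim F+\dim F'$. When $(F,F')$ is reached, the part of $M_F\times M'_{F'}$ on which $\mu$ is defined is
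$$B=(M_{\partial F}\times M'_{F'})\cup(M_F\times M'_{\partial F'}),$$
and $\mu(B)\subset M''_{F\vee F'}$. The integral homology of $(M_F,M_{\partial F})$ is $\Pi$-torsion, and that of $(M'_{F'},M'_{\partial F'})$ is $\Pi'$-torsion. By the K\"unneth theorem, the integral homology of $(M_F\times M'_{F'},B)$ is $(\Pi\cap\Pi')$-torsion. With $\Lambda=\Z[1/(\Pi\cap\Pi')]$, the universal coefficient theorem over $\Lambda$ now gives
$$H^*(M_F\times M'_{F'},B;W)=0\qquad\text{for every $\Lambda$-module }W.$$
The target $M''_{F\vee F'}$ is simply connected and its homotopy groups are $\Lambda$-modules. All obstructions therefore vanish, and $\mu|_B$ extends to a map $M_F\times M'_{F'}\to M''_{F\vee F'}$.
\end{proof}

Applying the key lemma $k-1$ times gives the following.

\begin{lemma}\label{collapse}
Let $\Pi_1,\dots,\Pi_k$ be nonempty finite sets of primes with empty intersection. Let $E_a=E(\Pi_a,I_a)$ and $J\subset I_1\cap\dots\cap I_k$. Then there is a continuous map $f$ from $\prod_aE_a$ to the $(3k-1)$-skeleton of $Q^J$ such that $f_i=\pm1$ on $\prod_a(E_a)_i^\pm$ for all $i\in J$.\qed
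\end{lemma}

\subsection{Flexible subshifts}
A \textit{subshift} is a nonempty closed shift-invariant set $Y\subset K^\Z$, where $K$ is compact and metrizable and $(Ty)_i=y_{i+1}$. Our alphabets come with a continuous function $u:K\to[-1,1]$. We write $I^{+R}$ for the $R$-neighbourhood of an interval $I$.

We call $Y$ \textbf{flexible}, with constant $R$, if the following hold.
\begin{enumerate}[(F1)]
\item A sequence lies in $Y$ if on each interval of length $R$ it agrees with some point of $Y$.
\item For $y,y'\in Y$, some point of $Y$ equals $y$ on $(-\infty,0]$ and $y'$ on $[R,\infty)$.
\item If $y,y'\in Y$ agree outside a finite interval $I$, they are joined by a path in $Y$ that is constant outside $I^{+R}$.
\end{enumerate}
Two consequences will be used often.
\begin{itemize}
\item \textit{Gluing.} Pieces of points of $Y$, prescribed on intervals at mutual distance at least $R$, are realized by a single point of $Y$. This follows from (F2) and compactness.
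\item \textit{Transplanting.} Suppose $y,y^0\in Y$ agree on $I^{+R}$, and $y^1\in Y$ agrees with $y^0$ outside $I$. Then replacing $y$ by $y^1$ on $I$ gives a point of $Y$. This follows from (F1).
\end{itemize}

Fix a nonempty finite set $\Pi$ of primes and a flexible $Y$ with constant $R$. We shall decorate $Y$ with flags. Let $E$ be compact and metrizable, with cone $CE=(E\times[0,1])/(E\times\{0\})$. Let $w\in(CE)^\Z$. If $w_j=[e,h]$ with $h>0$, we say that $w$ has a \textit{flag} at $j$, with \textit{label} $e$ and \textit{height} $h$. The flag is \textit{full} if $h=1$.

Given positive integers $\ell,\sigma$ and a closed set $C\subset E\times K^{[0,\ell)}$, let $Y'$ consist of all $(y,w)\in Y\times(CE)^\Z$ such that:
\begin{enumerate}[(a)]
\item distinct flags are at distance at least $\sigma$;
\item every interval of length $10\sigma$ contains a full flag;
\item the label $e$ of a flag at $j$ is \textit{compatible} with $y$, that is, $(e,y|_{[j,j+\ell)})\in C$.
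\end{enumerate}
This is a closed invariant subset of $(K\times CE)^\Z$. We use two types of decoration.

\smallskip
\textbf{Type I.} Here $E$ is a point and $C$ consists of one word $P$ of length $\ell$ occurring in $Y$. We require $\sigma\ge100(\ell+R)$.

\smallskip
\textbf{Type II.} Here $\sigma\ge100R$, $\ell=20\sigma$ and $E=E(\Pi,[0,\ell))$. We let $(e,y)\in C$ if, for all $i\in[0,\ell)$,
$$u(y_i)>\tfrac12\ \Longrightarrow\ e\in E_i^+,\qquad u(y_i)<-\tfrac12\ \Longrightarrow\ e\in E_i^-.$$
Given a word $y$, let $e\in E$ be the vertex of the cube with $e_i=1$ if $u(y_i)\ge0$ and $e_i=-1$ otherwise. This label is compatible with every word whose $u$-values are within $1/2$ of those of $y$.

\begin{lemma}\label{flex}
For both types, $Y'$ is a flexible subshift.
\end{lemma}
\begin{proof}
The set $Y'$ contains a point with full flags on $\sigma\Z$. In type I this follows by gluing, and in type II from the existence of compatible labels. Conditions (a)--(c) are local, so (F1) holds with constant $20\sigma$.

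For (F2), let $(y,w),(y',w')\in Y'$. Take a full flag $j\in[1,10\sigma]$ of $w$ and a full flag $j'\in[40\sigma,50\sigma)$ of $w'$. Keep $w$ up to $j$ and $w'$ from $j'$ on. In between, insert full flags so that the gaps lie in $[\sigma,2\sigma]$. By gluing, choose a point of $Y$ which equals $y$ on $(-\infty,j+\ell)$ and $y'$ on $[j',\infty)$, and which in type I shows $P$ at each new flag. In type II give the new flags compatible labels. This proves (F2) with constant $50\sigma$.

For (F3) we use three kinds of paths in $Y'$.
\begin{itemize}
\item A flag can be \textit{raised} to full height.
\item A flag can be \textit{removed}, by lowering it to height $0$, if (b) holds without it.
\item A full flag can be \textit{planted} at $j$ if no flag lies at distance less than $\sigma$ from $j$.
\end{itemize}
In type II planting leaves $y$ unchanged, and any compatible label may be used. In type I, fix $y^*\in Y$ with $y^*|_{[0,\ell)}=P$. Before raising the new flag, we move $y$ to a point which equals $T^{-j}y^*$ on $[j-\sigma/4,j+\sigma/4]$. By gluing and (F3) for $Y$, this can be done along a path constant outside $[j-\sigma/2,j+\sigma/2]$. So the words at the other flags are untouched.

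To \textit{reset} at $\gamma\in\Z$ means the following. For each of the two positions $\gamma\pm2\sigma$, raise a flag at distance less than $\sigma$ from it if there is one, and otherwise plant a flag there. These two full flags are less than $6\sigma$ apart, so we can remove all flags at distance less than $\sigma$ from $\gamma$. Do so, and then plant a flag at $\gamma$. A reset changes only coordinates within $3\sigma$ of $\gamma$.

Now let $z,z'\in Y'$ agree outside $I$. Let $\gamma_0<\dots<\gamma_m$ be the shortest list of consecutive multiples of $10\sigma$ with $I^{+100\sigma}\subset[\gamma_0,\gamma_m]$. Reset $z$ at $\gamma_0$ and $\gamma_m$, and transplant the same paths to $z'$. Next reset each of the two points at $\gamma_1,\dots,\gamma_{m-1}$, and remove all other flags in $(\gamma_0,\gamma_m)$. We arrive at points $(y,w)$ and $(y',w')$ which agree outside $(\gamma_0,\gamma_m)$. In $[\gamma_0,\gamma_m]$ both have flags exactly at the $\gamma_i$, and these are full.

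In type I we have $w=w'$, and $y=y'$ within $\sigma/4$ of each $\gamma_i$. By (F1) we may replace $y$ by $y'$ on the intervals $(\gamma_i+\sigma/4,\gamma_{i+1}-\sigma/4)$, one at a time. By (F3) for $Y$, each replacement is achieved by a path that does not touch the words at the flags.

In type II, $y$ and $y'$ still agree outside $I$. Join them by a path constant outside $I^{+R}$. This path does not affect the compatibility of flags outside $(\gamma_0,\gamma_m)$. Cut it into finitely many pieces, on each of which every $u(y_i)$ varies by less than $1/2$. Before following a piece, give the flags at $\gamma_1,\dots,\gamma_{m-1}$ labels that are compatible along the whole piece. At the end, give them their labels in $w'$. To change the label at $\gamma_i$, we reset at $\gamma_i$ and remove the two auxiliary flags.

In both cases all changes take place in $I^{+120\sigma}$. Hence $Y'$ is flexible with constant $120\sigma$.
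\end{proof}

\subsection{Essential families}
Let $A^-,A^+\subset K^\Z$ be closed sets determined by the coordinates in $[-r,r]$. We call such sets \textit{cylinders}. In this subsection they need not be disjoint. We keep the same letters for their preimages after a decoration.

A \textbf{family} for $A=(A^-,A^+)$ in $Y$ consists of the following data:
\begin{itemize}
\item a finite set $S\subset\Z$ of \textit{times}, and a finite interval $I\supset S+[-r,r]$, the \textit{support};
\item finitely many (possibly no) framed complexes $E_\lambda$ over sets $I_\lambda$, each $p$-essential for all $p\in\Pi$, and continuous maps $\theta_\lambda:Q^S\to Q^{I_\lambda}$;
\item a continuous map $\Phi$ from the nonempty compact set
$$\Gamma=\Big\{(t,e)\in Q^S\times\prod_\lambda E_\lambda:\ \pi(e_\lambda)=\theta_\lambda(t)\text{ for all }\lambda\Big\}$$
to $Y$.
\end{itemize}
We require that:
\begin{enumerate}[(i)]
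\item all values of $\Phi$ agree outside $I$;
\item $u(\Phi(t,e)_i)=U_i(t)$ for some continuous functions $U_i$ on $Q^S$, $i\in\Z$;
\item $T^s\Phi(t,e)\in A^\pm$ whenever $s\in S$ and $t_s=\pm1$.
\end{enumerate}
Let $\delta(Y,A)$ be the supremum of the numbers $c\ge0$ for which there are families with $|I|$ arbitrarily large and $|S|\ge c|I|$.

\begin{lemma}\label{density}
Let $Y$ be flexible.
\begin{enumerate}[\rm(1)]
\item If $A^-$ and $A^+$ both meet $Y$, then $\delta(Y,A)>0$.
\item If $\delta(Y,A)>c$ and $P$ is a word of $Y$, then the decoration of type I satisfies $\delta(Y',A)>c$ for all sufficiently large $\sigma$.
\item Every decoration of type II satisfies $\delta(Y',A)\ge\delta(Y,A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show how to repeat a family. Let $y^0$ be one of its values, let $P$ be a word of $Y$ of length $\ell\ge0$, and put $L=|I|+\ell+4R$. By gluing, some $y\in Y$ equals $T^{-\nu L}y^0$ on $I^{+R}+\nu L$ for every $\nu\in\Z$, and shows $P$ in the middle of each gap between these intervals. Transplant copies of the family, with independent variables, into the intervals $I+\nu L$ for $0\le\nu<k$. The result is a family with $k|S|$ times and a support of length $kL$. All its values show $P$ along one arithmetic progression of difference $L$.

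(1) Choose $y^\pm\in Y\cap A^\pm$. By gluing we may assume that they agree outside a finite interval. A path given by (F3), parametrized by $[-1,1]$, is a family with $S=\{0\}$ and no complexes. Repeat it.

(2) Choose a family with $|S|/L>c$, which is possible when $|I|$ is large, and repeat it. For $\sigma\ge L$, place fixed full flags on a subprogression of the occurrences of $P$ whose difference lies in $[\sigma,2\sigma]$. This gives families in $Y'$, so $\delta(Y',A)\ge|S|/L$.

(3) Take a family in $Y$ and place full flags on $\sigma\Z$. Let $\kappa(v)=\max(-1,\min(1,2v))$. For each flag $j$ such that $[j,j+\ell)$ meets $I$, add a variable $e_j\in E(\Pi,[0,\ell))$ and the equations
$$\pi_i(e_j)=\kappa(U_{j+i}(t)),\qquad0\le i<\ell.$$
Use $e_j$ as the label at $j$. The equations make it compatible. Give all other flags fixed compatible labels. This is a family in $Y'$ with the same times, and its support is longer by at most $\ell$.
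\end{proof}

\subsection{The minimal systems}
We now prove Theorem \ref{main}(2).

\medskip

\textit{Construction.} Fix $\Pi$. We start from the flexible subshift $Y_0=[-1,1]^\Z$, with $u$ the identity. We obtain $Y_n\subset K_n^\Z$ by decorating $Y_{n-1}$, so that
$$K_n=[-1,1]\times CE_1\times\dots\times CE_n.$$
The function $u$ is always the first coordinate. Give $CE_n$ a metric of diameter at most $2^{-n}$, and use the maximum metric on $K_n$. By Lemma \ref{flex}, every $Y_n$ is flexible.

For even $n$ we use type II, with $\sigma\ge n$.

For odd $n$, choose a finite cover $\mathcal C_n$ of $Y_{n-1}$ by cylinders on $[-n,n]$. We require that each of them meets $Y_{n-1}$ and has diameter at most $1/n$ in every coordinate of $[-n,n]$. For each $A\in\mathcal C_n\times\mathcal C_n$, Lemma \ref{density}(1) lets us fix a number
$$0<c(A)<\delta(Y_{n-1},A).$$
By gluing, choose a word $P$ of $Y_{n-1}$ which contains a word from every member of $\mathcal C_n$. For $n=1$ let it also contain the letters $-1$ and $1$. We use type I with this word. By Lemma \ref{density}(2) and (3), we can take $\sigma$ so large that the following holds at every stage:
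\begin{equation}\label{keep}
\delta(Y_n,A)>c(A)\qquad\text{for all odd }m\le n\text{ and all }A\in\mathcal C_m\times\mathcal C_m.
\end{equation}

Let $\Omega=([-1,1]\times\prod_{n\ge1}CE_n)^\Z$. The preimages of the $Y_n$ in $\Omega$ form a decreasing sequence of subshifts. We define $X_\Pi$ to be their intersection. We also regard $Y_n$ as a subset of $\Omega$, by putting no flags at the later stages. By compactness, every neighbourhood of $X_\Pi$ contains $Y_n$ for all large $n$.

Viewed in $\Omega$, the members of $\mathcal C_n$ cover $X_\Pi$ and their diameters tend to zero. Every orbit in $X_\Pi$ meets each of them, by the choice of $P$. Hence $X_\Pi$ is minimal.

\medskip

Let $Z=X_{\Pi_1}\times\dots\times X_{\Pi_k}$. We mark the objects belonging to the $a$-th factor with the index $a$.

\medskip

\textit{Case 1: there is a prime $p$ in $\bigcap_a\Pi_a$.} Let $B$ be a pair in $Z$ whose sets have nonempty interior. For a large odd $m$ we can choose $A_a^\pm\in\mathcal C_m^a$ such that the two sets $A^\pm=\prod_aA_a^\pm$ are disjoint in $\prod_a\Omega^a$ and satisfy $A^\pm\cap Z\subset B^\pm$. Put $c=\prod_a(c(A_a)/2)$ and fix $N\ge1$. We claim that
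\begin{equation}\label{lower}
\D(B,[0,N))\ge cN.
\end{equation}

Let $n\ge m$. By \eqref{keep}, for each $a$ there is a family for $A_a$ in $Y_n^a$ with $|I_a|\ge N$ and $|S_a|\ge c(A_a)|I_a|$. Translate these families independently and uniformly at random, among the translations for which the support meets $[0,N)$. There are fewer than $2|I_a|$ choices for the $a$-th family. So a given $s\in[0,N)$ is a time of all $k$ families with probability at least $c$. For some translations, the set $S$ of common times in $[0,N)$ therefore has $|S|\ge cN$.

Set the variables $t_s$ with $s\notin S$ equal to $0$, and use the same $t\in Q^S$ in all $k$ families. We obtain $p$-essential complexes $E_\lambda$, a set
$$\Gamma=\Big\{(t,e)\in Q^S\times\prod_\lambda E_\lambda:\ \pi(e_\lambda)=\theta_\lambda(t)\text{ for all }\lambda\Big\},$$
and a continuous map $\Phi:\Gamma\to\prod_aY_n^a$ with $T^s\Phi(t,e)\in A^\pm$ whenever $t_s=\pm1$. The set $S$ depends on $n$, but one set occurs for infinitely many $n$. Fix that set.

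Suppose that $\D(B,S)<|S|$. By Lemma \ref{adm}, some admissible map $g:Z\to Q^S$ omits a point $v\in Q^S$. By Tietze's theorem, $g$ extends to a map on $\prod_a\Omega^a$ which is admissible for $(A,S)$. The extension omits $v$ on a neighbourhood of $Z$, and hence on $\prod_aY_n^a$ for all large $n$. Take such an $n$ for which $S$ occurs.

The $s$-th coordinate of $g\circ\Phi$ equals $\pm1$ where $t_s=\pm1$. Extend $g\circ\Phi$ to a map $G:Q^S\times\prod_\lambda E_\lambda\to Q^S$ with the same property. Lemma \ref{miranda} applies to the coordinates of
$$G(t,e)-v\qquad\text{and}\qquad\pi(e_\lambda)-\theta_\lambda(t).$$
A common zero is a point $(t,e)\in\Gamma$ with $g(\Phi(t,e))=v$, which is impossible. So $\D(B,S)\ge|S|$. This proves \eqref{lower}, and $Z$ is UPMD.

\medskip

\textit{Case 2: $\bigcap_a\Pi_a$ is empty.} Consider the pair
$$A^\pm=\big\{(x^1,\dots,x^k)\in Z:\ \pm u(x^a_0)\ge\tfrac34\text{ for all }a\big\}.$$
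Both sets have nonempty interior, since the first word $P$ contains the letters $\pm1$.

Fix $N$ and put $J=[0,N)$. In each factor choose a stage of type II with $\sigma_a\ge N$, and look only at the flags of that stage. For $j_a\in(-10\sigma_a,0]$ the interval $[j_a,j_a+20\sigma_a)$ contains $J$. After translating indices, we may regard the space of labels at $j_a$ as framed over this interval. For each tuple $\mathbf j=(j_1,\dots,j_k)$ of such positions, Lemma \ref{collapse} then gives a map $f_{\mathbf j}$ from $k$-tuples of labels to the $(3k-1)$-skeleton of $Q^J$.

For $z\in Z$, let $h_{\mathbf j}(z)$ be the product of the heights at $j_1,\dots,j_k$. When it is positive, let $e_{\mathbf j}(z)$ be the tuple of labels. Define
$$f(z)=\frac{\sum_{\mathbf j}h_{\mathbf j}(z)\,f_{\mathbf j}(e_{\mathbf j}(z))}{\sum_{\mathbf j}h_{\mathbf j}(z)},$$
where terms with $h_{\mathbf j}(z)=0$ are omitted. By (b) the denominator is at least $1$, so $f$ is continuous.

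If $s\in J$ and $T^sz\in A^\pm$, then by (c) every term $f_{\mathbf j}(e_{\mathbf j}(z))$ has $s$-th coordinate $\pm1$. Hence $f$ is admissible. By (a), at most $10^k$ terms are present. So each value of $f$ lies in the convex hull of at most $10^k$ faces of dimension at most $3k-1$. Lemma \ref{adm} yields
$$\D(A,[0,N))\le3k\cdot10^k\qquad\text{for every }N.$$
Thus $\mdim(A)=0$, and $Z$ is not UPMD.\qed

\subsection{Completely positive mean dimension}

\begin{lemma}\label{slice}
Let $A$ be a pair in $X$. Let $V$ be a closed subset of a system $Y$, with $\nu(V)>0$ for some invariant probability measure $\nu$. If the pair $A\times V=(A^-\times V,A^+\times V)$ has zero mean dimension, then so does $A$.
\end{lemma}
\begin{proof}
We may assume that $\nu$ is ergodic. Given $\epsilon>0$, choose $m$ with $\nu(\bigcup_{j=0}^{m-1}T^{-j}V)>1-\epsilon$. By averaging, for each $N$ there is $y\in Y$ such that the sets
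$$S_j=\{s\in[0,N):T^{s+j}y\in V\},\qquad0\le j<m,$$
cover all but at most $\epsilon N$ elements of $[0,N)$. If $f$ is admissible for $(A\times V,[0,N))$, then $x\mapsto f(x,T^jy)|_{S_j}$ is admissible for $(A,S_j)$. By Lemma \ref{adm} and subadditivity,
$$\D(A,[0,N))\le m\cdot\D(A\times V,[0,N))+\epsilon N.$$
Hence $\mdim(A)\le\epsilon$.
\end{proof}

\begin{lemma}\label{split}
Let $X$ and $Y$ have invariant probability measures of full support, and let $\varphi:X\times Y\to Z$ be a factor map with $\mdim(Z)=0$. Then there are factors $X'$ of $X$ and $Y'$ of $Y$, both of zero mean dimension, such that $\varphi$ factors through $X'\times Y'$.
\end{lemma}
\begin{proof}
Identify $x$ with $x'$ if $\varphi(x,y)=\varphi(x',y)$ for all $y\in Y$. This is a closed invariant equivalence relation, and we let $X'$ be the quotient. Define $Y'$ symmetrically. Then $\varphi$ factors through $X'\times Y'$. By symmetry it suffices to show that $\mdim(X')=0$. We regard $\varphi$ as a map on $X'\times Y$.

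Let $x^-\ne x^+$ in $X'$, and choose $y$ with $\varphi(x^-,y)\ne\varphi(x^+,y)$. There are closed neighbourhoods $A^\pm$ of $x^\pm$ and $V$ of $y$ such that the two sets $\varphi(A^\pm\times V)$ are disjoint. By \eqref{mono}, $\mdim(A\times V)=0$. By Lemma \ref{slice}, $\mdim(A)=0$.

Fix a metric on $X'$ and $\epsilon>0$. The set of $(x^-,x^+)$ at distance at least $\epsilon$ is compact, so it is covered by finitely many of the sets $A^-\times A^+$ just found. The join of the corresponding covers $\alpha_A$ has mesh at most $\epsilon$ and zero mean dimension. Thus $\mdim(X')=0$.
\end{proof}

If $X$ and $Y$ are CPMD, then they are CPE, so they have invariant measures of full support. The factors $X'$ and $Y'$ in Lemma \ref{split} must then be trivial. Hence every zero mean dimension factor of $X\times Y$ is trivial. This proves part (3) and completes the proof of Theorem \ref{main}.\qed

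\begin{remark}
We close with a comment on why the examples need infinitely many stages. The usual way to prove that a pair has positive mean dimension is to map cubes of linearly growing dimension into the system. Such a proof survives products, since a cube can be mapped diagonally into all the factors. Each $Y_n$ contains such cubes, so every product of the finite stages $Y_n^a$ is UPMD.

A decoration of type II replaces these cubes by the solution sets $\Gamma$, for which Lemma \ref{miranda} is available at the primes in $\Pi$. Factors with a common prime can still be handled by a single system of equations. Without a common prime, the key lemma compresses a whole block of times into bounded dimension. Mean dimension zero is reached only in the limit, as the blocks become arbitrarily long.
\end{remark}

\end{document}
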